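# LOCC OPTIMIZATION OF QUANTUM FISHER INFORMATION: AN EXACT CRITERION AND SHARP RELATIONS WITH ENTANGLEMENT MEASURES

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Quantum Fisher Information (QFI) measures the phase sensitivity of a state. For two qubits, its maximum under Local Operations and Classical Communication (LOCC) has been compared with entanglement measures numerically, using local rotations only. Here the full class of LOCC operations is treated analytically.

We prove that one copy of a two-qubit state can be made to beat the shot-noise limit if and only if the numbers in Wootters' concurrence formula satisfy $\lambda_1>\lambda_2+\lambda_3+3\lambda_4$. If this holds, a deterministic protocol produces a spin-squeezed pair. If it fails, no use of ancillas, postselection or local Hamiltonians gives an advantage. For isotropic states in dimension $d$, the threshold is exactly the visibility $2/(d+2)$.

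We also prove sharp upper bounds on the maximized QFI in terms of Negativity and the Relative Entropy of Entanglement. For local rotations, we determine its exact range at fixed Concurrence and at fixed Negativity.

## I. INTRODUCTION

Entanglement is necessary for exceeding the shot-noise limit in a linear interferometer [1], but it is not sufficient [2]. Different entanglement measures can also order two states differently [3,4]. Erol's thesis [5] and the related article [6] joined these questions. They maximized the QFI of 1000 random two-qubit states over a grid of local rotations and reported an ordering relation with entanglement measures, particularly the Relative Entropy of Entanglement (REE). They called the result the LOCC maximized QFI, although the optimization uses no measurement or communication.

Later work gave sufficient conditions for usefulness and methods of optimization. Gessner, Pezzè and Smerzi obtained a QFI separability criterion for arbitrary local observables [7]. Tóth and Vértesi found useful states with positive partial transpose [8]. Tóth, Vértesi, Horodecki and Horodecki proved that every entangled bipartite pure state is useful, and that ancillas or a second copy can activate some useless mixed states [9]. Lukács et al. developed algorithms for the best local Hamiltonian [10]. Du et al. bounded entanglement monotones by the QFI matrix of a full local operator basis [11].

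These works do not decide which mixed states become useful when one copy is processed by LOCC. To our knowledge, this has been open even for two-qubit Werner states. The corresponding question for CHSH violation was solved in [12,13].

This paper answers the question for every two-qubit state (Theorem 1) and every isotropic state (Theorem 4). It also replaces the sampled ordering relations of [5,6] by sharp bounds and exact ranges (Theorems 2 and 3).

Section II recalls the entanglement measures, and Section III the properties of the QFI. Section IV contains the results and proofs. Section V lists what remains open.

## II. ENTANGLEMENT MEASURES

We write $\Phi^\pm$ and $\Psi^\pm$ for the projectors onto $(|00\rangle\pm|11\rangle)/\sqrt2$ and $(|01\rangle\pm|10\rangle)/\sqrt2$. For a positive two-qubit operator $\rho$, let $\lambda_1\ge\lambda_2\ge\lambda_3\ge\lambda_4$ be the square roots of the eigenvalues of $\rho(\sigma_y\otimes\sigma_y)\bar\rho(\sigma_y\otimes\sigma_y)$. They depend continuously on $\rho$. For a state, their sum is the root fidelity of two states, so it is at most 1.

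We use the following quantities.

- The Concurrence is $C=\max\{0,\lambda_1-\lambda_2-\lambda_3-\lambda_4\}$ [14].
- The Negativity is $N=\|\rho^{T_B}\|_1-1$. For two qubits it equals $\max\{0,-2\mu\}$, where $\mu$ is the least eigenvalue of $\rho^{T_B}$.
- The REE is $E_R=\min_{\sigma\text{ separable}}\operatorname{tr}\rho(\log_2\rho-\log_2\sigma)$.
- The singlet fraction $f$ is the largest overlap of $\rho$ with a maximally entangled state.

The central quantity is

$$D(\rho)=\max\{0,\ \lambda_1-\lambda_2-\lambda_3-3\lambda_4\}. \tag{1}$$

Verstraete, Dehaene and De Moor introduced it as the monotone $\max\{0,s_1+s_2-s_0\}$, where the $s_i$ are the Lorentz singular values [15].

Three groups of published facts are needed. Below, $h$ is the binary entropy.

**(F1)** Every positive definite two-qubit operator has the form $K\beta K^\dagger$, where $K=K_A\otimes K_B$, $\det K_A=\det K_B=1$, and $\beta=\sum_i\lambda_i\Pi_i$ [15,16]. The $\Pi_i$ are the Bell projectors, in any prescribed order. A Bell-diagonal operator is separable exactly when its largest weight is at most the sum of the others.

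**(F2)** Every two-qubit state satisfies $2f-1\le N\le C$ [17,18].

**(F3)** $N$ and $E_R$ do not increase under LOCC. A Bell-diagonal state with largest weight $q\ge1/2$ has $C=N=2q-1$ and $E_R=1-h(q)$ [19,20]. Twirling therefore gives $E_R\ge1-h(f)$ whenever $f\ge1/2$.

## III. QUANTUM FISHER INFORMATION

### III.1. Basic Definitions

Let $\rho\ge0$, not necessarily normalized, have eigenvalues $p_i$. Let $H$ be Hermitian, with entries $H_{ij}$ in the eigenbasis of $\rho$. The QFI is

$$F(\rho,H)=2\sum_{i,j}\frac{(p_i-p_j)^2}{p_i+p_j}|H_{ij}|^2=\max_{L=L^\dagger}\operatorname{tr}\rho\,(2i[H,L]-L^2). \tag{2}$$

Terms with $p_i=p_j=0$ are omitted. The second form [21] follows by completing the square in each $L_{ij}$. Thus $F$ is continuous, homogeneous and subadditive in $\rho$, and in particular convex. It can also be written as

$$F=4\operatorname{tr}\rho H^2-4R(\rho,H),\qquad R(\rho,H)=\sum_{i,j}\frac{2p_ip_j}{p_i+p_j}|H_{ij}|^2. \tag{3}$$

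### III.2. Metrological Gain

Consider a nontrivial local Hamiltonian $H=a\otimes1+1\otimes b$. Adding constants does not change $F$, so we take the extreme eigenvalues of $a$ to be $\pm\|a\|$, and similarly for $b$. The largest QFI of a separable state is then $4(\|a\|^2+\|b\|^2)$. The gain [9] is

$$g(\rho;a,b)=\frac{F(\rho,H)}{4(\|a\|^2+\|b\|^2)}.$$

A state is *useful* if $g>1$ for some $a,b$.

For arbitrary Hermitian $a,b$, define

$$\Xi(\rho)=\tfrac14F(\rho,H)-\operatorname{tr}\rho\,(a^2\otimes1+1\otimes b^2)=2\operatorname{tr}\rho\,(a\otimes b)-R(\rho,H). \tag{4}$$

This is also continuous, homogeneous and subadditive in $\rho$. For a normalized state,

$$g\le1+\frac{\Xi(\rho)}{\|a\|^2+\|b\|^2}. \tag{5}$$

The QFI is additive on products of states, which gives

$$\Xi(\rho_A\otimes\rho_B)=-R(\rho_A,a)-R(\rho_B,b). \tag{6}$$

Hence $\Xi\le0$ on separable operators. This is a form of the criterion of [7]. For a nonzero vector $\psi$, equation (4) gives

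$$\Xi(|\psi\rangle\langle\psi|)=2\langle\psi|a\otimes b|\psi\rangle-\frac{\langle\psi|H|\psi\rangle^2}{\langle\psi|\psi\rangle}. \tag{7}$$

## IV. OPTIMIZATION OF QUANTUM FISHER INFORMATION AND ITS RELATION WITH ENTANGLEMENT MEASURES

### IV.1. Definition of the Problem

The grid search of [5,6] approximates the QFI per particle maximized over local rotations:

$$M(\rho)=\max_{|\vec n|=|\vec m|=1}\tfrac12F\!\left(\rho,\ \tfrac12(\vec n\cdot\vec\sigma\otimes1+1\otimes\vec m\cdot\vec\sigma)\right).$$

The shot-noise limit is $M=1$. The maximum under LOCC is

$$G(\rho)=\sup_\Lambda M(\Lambda(\rho)),$$

where $\Lambda$ ranges over deterministic LOCC maps with two-qubit output. By construction, $G$ does not increase under LOCC. Also $G\ge1$, since the parties can prepare a pure product state.

Our impossibility results hold for a larger class. A *single-copy protocol* is any family of product operators $A_k\otimes B_k$ with

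$$\sum_kA_k^\dagger A_k\otimes B_k^\dagger B_k\le1.$$

The output spaces may have any finite dimension, so ancillas are included. Outcome $k$ has probability $q_k$ and leaves a state $\rho_k$, on which the phase is then imprinted. By convexity, merging outcomes cannot raise the average gain. Every LOCC protocol is covered.

### IV.2. Optimization under LOCC

Let $J_\alpha=(\sigma_\alpha\otimes1+1\otimes\sigma_\alpha)/2$. A two-qubit state is spin squeezed in the sense of Wineland et al. [22] if $2\operatorname{Var}(J_x)<\langle J_z\rangle^2$.

**Theorem 1.** *For a two-qubit state $\rho$, the following are equivalent.*

*(a) $\lambda_1>\lambda_2+\lambda_3+3\lambda_4$.*

*(b) A deterministic LOCC protocol turns $\rho$ into a spin-squeezed two-qubit state with $M>1$.*

*(c) $G(\rho)>1$.*

*(d) Some outcome of some single-copy protocol leaves a useful state.*

*Moreover, for every single-copy protocol and all outcome-dependent local Hamiltonians,*

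$$\sum_kq_k\,g(\rho_k;a_k,b_k)\le1+D(\rho). \tag{8}$$

*In particular, $1\le G\le1+D$.*

The main step is to show that one entangled state stays useless under all local filters. This rests on a matrix inequality. For a positive definite $P$ with eigenvalues $p_i$, put

$$\gamma_P(X)=\sum_{i,j}\frac{2|X_{ij}|^2}{p_i+p_j},$$

with entries taken in the eigenbasis of $P$.

**Lemma 1.** *Let $P,Q$ be positive definite $d\times d$ matrices of trace one. Let $X,Y$ be Hermitian, and put $S=\operatorname{tr}XQ+\operatorname{tr}PY$. Then*

$$\gamma_P(X)+\gamma_Q(Y)+\frac{2S^2}{\operatorname{tr}PQ}\ \ge\ 4\operatorname{tr}XY. \tag{9}$$

*Proof.* Write $x=\operatorname{tr}X$ and $y=\operatorname{tr}Y$. Choose a Hermitian unitary $U$ with $\operatorname{tr}XU=\|X\|_1$. The Cauchy–Schwarz inequality gives

$$\|X\|_1^2\le\gamma_P(X)\sum_{i,j}\frac{p_i+p_j}{2}|U_{ij}|^2=\gamma_P(X)\operatorname{tr}PU^2=\gamma_P(X).$$

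In the same way, $\|Y\|_1^2\le\gamma_Q(Y)$. Splitting $X$ and $Y$ into positive and negative parts gives

$$\operatorname{tr}XY\le\operatorname{tr}X_+\operatorname{tr}Y_++\operatorname{tr}X_-\operatorname{tr}Y_-=\tfrac12\left(\|X\|_1\|Y\|_1+xy\right).$$

Therefore

$$4\operatorname{tr}XY\le\gamma_P(X)+\gamma_Q(Y)+2xy. \tag{10}$$

This proves (9) when $xy\le0$.

Now let $xy>0$. Inequality (10), with $Q=P$ and $Y=X$, shows that the quadratic form

$$r_P(X)=\gamma_P(X)+(\operatorname{tr}X)^2-2\operatorname{tr}X^2$$

is positive semidefinite. Its associated bilinear form satisfies

$$r_P(X,P)=2x-2\operatorname{tr}XP,\qquad r_P(P)=2-2\operatorname{tr}P^2.$$

Define

$$T=r_P(X)+r_Q(Y)+2\operatorname{tr}(X-Y)^2+\frac{2S^2}{\operatorname{tr}PQ}.$$

Inequality (9) is equivalent to $T\ge x^2+y^2$. Direct expansion gives

$$2(x+y)=r_P(X,P)+r_Q(Y,Q)+2\operatorname{tr}[(X-Y)(P-Q)]+2S.$$

Apply Cauchy–Schwarz to each of the four terms and then to their sum:

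$$4(x+y)^2\le T\left[r_P(P)+r_Q(Q)+2\operatorname{tr}(P-Q)^2+2\operatorname{tr}PQ\right]=T\,(4-2\operatorname{tr}PQ)\le4T.$$

Since $xy>0$, we obtain $T\ge(x+y)^2\ge x^2+y^2$. ∎

Let $|\Omega\rangle=\sum_{i=1}^d|ii\rangle$ and $\omega_d=1+2|\Omega\rangle\langle\Omega|$.

**Lemma 2.** *For all linear maps $A,B$ defined on $\mathbb C^d$, and all Hermitian $a,b$,*

$$\Xi\big((A\otimes B)\,\omega_d\,(A\otimes B)^\dagger\big)\le0.$$

*Proof.* Enlarging the output spaces and extending $a,b$ by zero does not change $\Xi$. By continuity and homogeneity, we may therefore assume that $A,B$ are injective and that $\operatorname{tr}A^\dagger A=\operatorname{tr}B^\dagger B=1$. Set

$$P=A^\dagger A,\quad X=A^\dagger aA,\quad Q=(B^\dagger B)^T,\quad Y=(B^\dagger bB)^T.$$

The filtered operator is $AA^\dagger\otimes BB^\dagger+2|\psi\rangle\langle\psi|$, where $\psi=(A\otimes B)\Omega$.

The singular value decomposition of $A$ gives $A|i\rangle=\sqrt{p_i}\,|i'\rangle$ and $X_{ij}=\sqrt{p_ip_j}\,\langle i'|a|j'\rangle$. Hence $R(AA^\dagger,a)=\gamma_P(X)$. Similarly, $R(BB^\dagger,b)=\gamma_Q(Y)$.

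The identity $\langle\Omega|U\otimes V|\Omega\rangle=\operatorname{tr}UV^T$ gives

$$\langle\psi|\psi\rangle=\operatorname{tr}PQ,\qquad\langle\psi|a\otimes b|\psi\rangle=\operatorname{tr}XY,\qquad\langle\psi|H|\psi\rangle=S.$$

By subadditivity, (6) and (7),

$$\Xi\le-\gamma_P(X)-\gamma_Q(Y)+4\operatorname{tr}XY-\frac{2S^2}{\operatorname{tr}PQ}.$$

The right side is nonpositive by Lemma 1. ∎

**Lemma 3.** *Let $\rho\ge0$ act on two qubits, and let $A,B$ be linear maps defined on $\mathbb C^2$. Put $\Delta=\sqrt{\det(A^\dagger A)\det(B^\dagger B)}$. Then*

$$\Xi\big((A\otimes B)\rho(A\otimes B)^\dagger\big)\le2\|a\|\,\|b\|\,\Delta\,D(\rho). \tag{11}$$

*Proof.* By continuity, assume that $\rho$ is positive definite. Apply (F1) with $\Pi_1=\Phi^+$. Absorbing $K_A,K_B$ into $A,B$ leaves $\Delta$ unchanged, so we may take $\rho=\beta$.

Let $\delta=\lambda_1-\lambda_2-\lambda_3-3\lambda_4$. Since $\omega_2=1+4\Pi_1$,

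$$\beta=\lambda_4\,\omega_2+(\lambda_2-\lambda_4)(\Pi_1+\Pi_2)+(\lambda_3-\lambda_4)(\Pi_1+\Pi_3)+\delta\,\Pi_1. \tag{12}$$

After filtering, the first term has $\Xi\le0$ by Lemma 2. The next two terms are separable, so they also have $\Xi\le0$. This settles the case $\delta=0$.

Suppose $\delta<0$. If $\beta$ is separable, there is nothing to prove. Otherwise $\lambda_1$ lies between $\lambda_2+\lambda_3+\lambda_4$ and $\lambda_2+\lambda_3+3\lambda_4$. Then $\beta$ is a convex combination of a separable operator and an operator with $\delta=0$, so again $\Xi\le0$.

Suppose $\delta>0$. It remains to bound the last term of (12). The vector $\psi=(A\otimes B)\Omega/\sqrt2$ has Schmidt rank at most two, and we may assume it is nonzero. Write it as

$$\psi=\|\psi\|\,(c|00\rangle+s|11\rangle),\qquad c,s\ge0,\quad c^2+s^2=1.$$

Its coefficient matrix is $AB^T/\sqrt2$, so $2cs\|\psi\|^2=\Delta$.

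Compress $a$ and $b$ to the Schmidt qubits, obtaining $a_0+\vec a\cdot\vec\sigma$ and $b_0+\vec b\cdot\vec\sigma$. Here $|\vec a|\le\|a\|$ and $|\vec b|\le\|b\|$. In the normalized state, the covariance of $a\otimes1$ and $1\otimes b$ is

$$\operatorname{Cov}=2cs\,(a_xb_x-a_yb_y)+4c^2s^2a_zb_z\le2cs\,\|a\|\,\|b\|.$$

Since $(\langle a\rangle+\langle b\rangle)^2\ge2\langle a\rangle\langle b\rangle$, equation (7) gives

$$\Xi(|\psi\rangle\langle\psi|)\le2\|\psi\|^2\operatorname{Cov}\le2\|a\|\,\|b\|\,\Delta.$$

Multiplying by $\delta=D(\rho)$ proves (11). ∎

*Proof of Theorem 1.* By (5) and Lemma 3, each outcome satisfies

$$q_k\,g(\rho_k;a_k,b_k)\le q_k+\Delta_kD(\rho).$$

This proves (d) ⇒ (a). The arithmetic–geometric mean inequality gives

$$\sum_k\Delta_k\le\tfrac14\sum_k\operatorname{tr}(A_k^\dagger A_k\otimes B_k^\dagger B_k)\le1,$$

which proves (8). The implication (b) ⇒ (c) is immediate, and (c) ⇒ (d) follows from convexity.

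It remains to prove (a) ⇒ (b). Define

$$V=1-\sigma_z\otimes\sigma_z+\sigma_x\otimes\sigma_x,\qquad W=1-2J_z+2J_x^2=V+4|11\rangle\langle11|.$$

Taking $H=J_y$ and $L=2J_x$ in (2) gives, for every state $\tau$,

$$M(\tau)\ge1-\operatorname{tr}\tau W. \tag{13}$$

If $\operatorname{tr}\tau W<0$, then also $2\langle J_x^2\rangle<2\langle J_z\rangle-1\le\langle J_z\rangle^2$, so $\tau$ is spin squeezed. It therefore suffices to produce a state with $\operatorname{tr}\tau W<0$.

The operator $V$ has eigenvalues $-1,1,1,3$ on $\Phi^-,\Phi^+,\Psi^-,\Psi^+$. Choose $\eta>0$ so small that $D(\rho+\eta1)>0$. Apply (F1) to $\rho+\eta1$ with the Bell projectors in this order. Then

$$\operatorname{tr}\big[K^{-1}(\rho+\eta1)(K^{-1})^\dagger V\big]=-D(\rho+\eta1)<0.$$

On a product state with Bloch vectors $\vec n,\vec m$, the expectation of $V$ is $1-n_zm_z+n_xm_x\ge0$. Removing the term $\eta1$ therefore keeps the trace negative. After rescaling, we have contractions $A,B$ such that

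$$\rho'=(A\otimes B)\rho(A\otimes B)^\dagger\quad\text{satisfies}\quad\operatorname{tr}\rho'V=-\varepsilon,\qquad0<\varepsilon\le1.$$

Let $E=\operatorname{diag}(1,\sqrt t)$ with $0<t\le1$. Alice and Bob make two-outcome measurements whose success operators are $EA$ and $EB$, and exchange the results. If either fails, both prepare $|0\rangle$. Replacing a failed outcome by a product state is the device used for teleportation in [23].

We have $\langle00|W|00\rangle=0$ and

$$(E\otimes E)\,W\,(E\otimes E)=tV+4t^2|11\rangle\langle11|.$$

The output $\tau$ of this deterministic protocol therefore satisfies

$$\operatorname{tr}\tau W=-t\varepsilon+4t^2\langle11|\rho'|11\rangle. \tag{14}$$

For $t=\varepsilon/8$, this is at most $-\varepsilon^2/16<0$. ∎

**Corollary 1.**

*(i) Every two-qubit state with $C>1/4$ or $N>1/4$ has $G>1$. The constant $1/4$ is optimal for both measures.*

*(ii) Every Bell-diagonal state satisfies $1+D^2/8\le G\le1+D$.*

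*(iii) $G=M=1+C$ for pure states and for entangled Bell-diagonal states of rank at most three.*

*Proof.* (i) For an entangled state, $1\ge\sum_i\lambda_i\ge C+6\lambda_4$. Hence $D\ge C-2\lambda_4\ge(4C-1)/3$, and (F2) covers $N$. The state $\omega_2/8$ has $C=N=1/4$ and $D=0$.

(ii) Let $D>0$. In (14), we may take $A,B$ unitary and $\varepsilon=D$. Then $\langle11|\rho'|11\rangle=(\lambda_1+\lambda_2)/2\le1/2$. Choose $t=D/4$.

(iii) In both cases $D=C$, so $M\le G\le1+C$. A pure state in Schmidt form attains the bound with $J_x$. A Bell-diagonal state attains it with $J_z$, after $\lambda_1$ is placed on $\Phi^+$ and $\lambda_4=0$ on $\Phi^-$. ∎

### IV.3. Optimization under Local Rotations and State Ordering

The bound $M\le1+C$ follows from convexity, the pure-state value and Wootters' decomposition, and we regard it as known. The next theorem strengthens it.

**Theorem 2.** *Every two-qubit state satisfies*

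$$M\le2f\le1+N. \tag{15}$$

*Every finite-dimensional bipartite state satisfies*

$$G\le1+N,\qquad E_R\ge1-h(G/2). \tag{16}$$

*All these bounds are equalities for $q\Phi^++(1-q)\Phi^-$, for every $q\in[1/2,1]$.*

*Proof.* After local rotations, the optimal generator is $J_z=|00\rangle\langle00|-|11\rangle\langle11|$. Put

$$\alpha_0=\langle00|\rho|00\rangle,\quad\alpha_1=\langle11|\rho|11\rangle,\quad z=\langle00|\rho|11\rangle,\quad f_\pm=\tfrac12(\alpha_0+\alpha_1)\pm|z|.$$

The numbers $f_\pm$ are overlaps with maximally entangled states, so $f_\pm\le f$. Also,

$$\operatorname{tr}\rho J_z^2=f_++f_-,\qquad\operatorname{tr}(\rho J_z\rho J_z)=\alpha_0^2+\alpha_1^2-2|z|^2\ge2f_+f_-.$$

Every two-qubit unit vector has squared overlap at least $1/2$ with some maximally entangled vector. Hence every eigenvalue of $\rho$ is at most $2f$. Using $p_i+p_j\le4f$ in (3), we obtain

$$R(\rho,J_z)\ge\frac{\operatorname{tr}(\rho J_z\rho J_z)}{2f}\ge\frac{f_+f_-}{f}\ge f_++f_--f.$$

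The last step is $(f-f_+)(f-f_-)\ge0$. Equation (3) now gives $F\le4f$, and (15) follows from (F2).

To obtain (16), apply (15) and (F3) to $\Lambda(\rho)$, and take the supremum over those $\Lambda$ with $M(\Lambda(\rho))\ge1$. The equality cases follow from Corollary 1(iii) and (F3). ∎

In particular, a two-qubit state with $M>1$ has $f>1/2$, so it also beats the classical teleportation fidelity.

We next determine the whole range of $M$. Put $\kappa(p,q)=(p-q)^2/(p+q)$, with $\kappa(0,0)=0$. For a probability vector $(x,y,u,v)$ with $u\ge v$, define

$$\mathsf m=\max\{\,2\kappa(u,v),\ \ \kappa(u,x)+\kappa(u,y),\ \ \kappa(v,x)+\kappa(v,y)\,\},$$

$$e_C=u-v-2\sqrt{xy},\qquad e_N=\sqrt{(u-v)^2+(x-y)^2}-x-y.$$

For $\mathcal E\in\{C,N\}$, let $\ell_{\mathcal E}(c)$ be the minimum of $\mathsf m$ subject to $e_{\mathcal E}=c$.

**Theorem 3.** *Let $\mathcal E\in\{C,N\}$ and $0<c\le1$. The values of $M$ on two-qubit states with $\mathcal E=c$ form exactly the interval*

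$$[\,\ell_{\mathcal E}(c),\ 1+c\,].$$

*Moreover, $\ell_{\mathcal E}(c)\ge2c^2$.*

*Proof.* **A symmetric family.** Consider

$$\varrho=x|00\rangle\langle00|+y|11\rangle\langle11|+u\Psi^-+v\Psi^+.$$

Direct calculation gives $\mathcal E(\varrho)=\max\{0,e_{\mathcal E}\}$. Put $\vec s=(\vec n+\vec m)/2$ and $\vec w=(\vec n-\vec m)/2$, so that $|\vec s|^2+|\vec w|^2=1$. Equation (2) gives

$$\tfrac12F=2\kappa(u,v)\,w_z^2+[\kappa(u,x)+\kappa(u,y)](w_x^2+w_y^2)+[\kappa(v,x)+\kappa(v,y)](s_x^2+s_y^2).$$

Each coefficient is attained with $\vec m=\pm\vec n$. Hence $M(\varrho)=\mathsf m$.

**Reduction to the family.** Given $\rho$ with $\mathcal E(\rho)=c$, let $x,y,u,v$ be its diagonal weights on $|00\rangle,|11\rangle,\Psi^-,\Psi^+$. Averaging $\rho$ over the rotations $e^{i\theta J_z}$ and over the swap $\mathbb S$ produces $\varrho$. The function $M$ is convex and invariant under these operations, so $\mathsf m\le M(\rho)$. We claim that local bases can be chosen with $u>v$ and $e_{\mathcal E}\ge c$.

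For $N$, choose bases in which the negative eigenvector of $\rho^{T_B}$ is $\cos\phi\,|00\rangle+\sin\phi\,|11\rangle$, with $0<\phi<\pi/2$. Then

$$c=(u-v)\sin2\phi-(x-y)\cos2\phi-x-y\le e_N,$$

and $c>0$ forces $u>v$.

For $C$, first let $\rho$ have full rank. Apply (F1) with $\Pi_1=\Psi^-$, and write $K^{-1}=A\otimes B$. Then

$$c=-\operatorname{tr}\beta\,\mathbb S=-\operatorname{tr}\big[\rho\,(A^\dagger B\otimes B^\dagger A)\,\mathbb S\big].$$

Take a singular value decomposition $A^\dagger B=U\Sigma U'^\dagger$, where $\Sigma=\operatorname{diag}(t^{1/2},t^{-1/2})$. In the local bases given by $U$ and $U'$, the operator multiplying $\rho$ is

$$(\Sigma\otimes\Sigma)\,\mathbb S=t|00\rangle\langle00|+t^{-1}|11\rangle\langle11|+\Psi^+-\Psi^-.$$

Thus $c=u-v-tx-y/t\le e_C$, and $u>v$. Singular states follow by continuity and compactness of the set of local bases.

Now mix $\varrho$ with the maximally mixed state until $e_{\mathcal E}=c$. By convexity, this does not increase $\mathsf m$. Hence $M(\rho)\ge\ell_{\mathcal E}(c)$. The upper bound $M(\rho)\le1+c$ follows from (15) and (F2).

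**Intermediate values.** Start from a minimizer. Replace $(x,y)$ by $(\zeta x,\zeta y)$, where $0\le\zeta\le1$, and set $u+v=1-\zeta(x+y)$. Keep $e_{\mathcal E}=c$ by choosing

$$u-v=c+2\zeta\sqrt{xy}\quad\text{for }C,\qquad u-v=\sqrt{c^2+2c\zeta(x+y)+4\zeta^2xy}\quad\text{for }N.$$

As $\zeta$ decreases, $u-v$ does not increase and $u+v$ does not decrease, so all weights stay nonnegative. At $\zeta=0$ we have $\mathsf m=1+c$. By continuity, the whole interval is attained.

Finally, $e_{\mathcal E}\le u-v$ and $u+v\le1$ give $\mathsf m\ge2\kappa(u,v)\ge2c^2$. ∎

Theorem 3 settles the ordering problem for these two measures. For $c_1,c_2\in(0,1]$, every state with $\mathcal E=c_1$ has larger $M$ than every state with $\mathcal E=c_2$ if and only if $\ell_{\mathcal E}(c_1)>1+c_2$.

### IV.4. Other Results for Qubit–Qutrit and Higher-Dimensional States

**Corollary 2.** *A finite-dimensional bipartite state, for example a qubit–qutrit state, has $G>1$ if and only if its compression to some pair of two-dimensional local subspaces has $D>0$.*

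*Proof.* If such subspaces exist, include the projections onto them in the success operators of the protocol of Theorem 1.

Conversely, if $G>1$, convexity gives an outcome $A_k\otimes B_k$ with qubit outputs and gain above one. The maps $A_k$ and $B_k$ factor through projections onto two-dimensional subspaces. By (5) and Lemma 3, the corresponding compression has $D>0$. ∎

For isotropic states, we obtain the exact threshold with no restriction on the output dimension.

**Theorem 4.** *Let $d\ge2$, $0\le p\le1$, and*

$$\rho_p=\frac pd\,|\Omega\rangle\langle\Omega|+\frac{1-p}{d^2}\,1.$$

*Some outcome of some single-copy protocol on $\rho_p$ is useful if and only if $p>2/(d+2)$. In that case, deterministic LOCC produces a spin-squeezed two-qubit state.*

*Proof.* For $p<1$, the state is proportional to $1+\nu|\Omega\rangle\langle\Omega|$, where $\nu=pd/(1-p)$. The condition $p\le2/(d+2)$ is equivalent to $\nu\le2$.

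If $\nu\le2$, the state is a nonnegative combination of $\omega_d$ and the identity. By Lemma 2 and (6), every outcome has $\Xi\le0$. By (5), no outcome is useful.

If $\nu>2$, compress both sides to the span of the first two basis vectors. The Bell weights are proportional to $(1+2\nu,1,1,1)$, so $D$ is proportional to $2\nu-4>0$. For $p=1$, the compression is a Bell state. In both cases, apply the protocol used in Corollary 2. ∎

For comparison, consider $d=3$. The tolerable noise fractions $1-p$ reported in [9] are about $0.366$ without processing, $0.394$ with an ancilla and $0.417$ with two copies. Those schemes use no communication. Theorem 4 shows that one copy with LOCC tolerates every noise fraction below $3/5$, and that this limit cannot be improved.

### IV.5. General Analysis of the Results

Theorem 1 divides two-qubit states into the four classes of Table 1. The Werner state $\rho_p$, with $d=2$, has $M=4p^2/(1+p)$ by the formula for $\mathsf m$. It passes through all four classes.

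| Class | Condition | Single-copy behaviour | Werner states |
|---|---|---|---|
| 1 | $C=0$ | Separable, never useful | $p\le1/3$ |
| 2 | $C>0,\ D=0$ | Entangled, never useful | $1/3<p\le1/2$ |
| 3 | $D>0,\ M\le1$ | Useful after LOCC, but not after rotations alone | $1/2<p\le(1+\sqrt{17})/8$ |
| 4 | $M>1$ | Useful after local rotations | $p>(1+\sqrt{17})/8$ |

*Table 1. Classes of two-qubit states.*

The monotone $G-1$ is positive on exactly the same states as $D$. It does not order states as $C$, $N$ or $E_R$ does. The Werner state with $p=1/2$ has $C=N=1/4$, $E_R=1-h(5/8)$ and $G=1$. For $1/2<q<5/8$, the state $q\Phi^++(1-q)\Phi^-$ has smaller values of all three measures, yet $M=G=2q>1$.

The criterion also differs from that for hidden CHSH violation. In Lorentz singular values, usefulness requires $s_1+s_2>s_0$, whereas CHSH violation requires $s_1^2+s_2^2>s_0^2$ [12,13]. Filtering to Bell-diagonal form is optimal for Concurrence and CHSH violation [12,16]. The Werner states in Class 3 show that it is not optimal for the QFI.

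## V. CONCLUSION

One copy of a two-qubit state can give a metrological advantage under LOCC exactly when $\lambda_1>\lambda_2+\lambda_3+3\lambda_4$. Its average gain never exceeds $1+D$, which gives the monotone of [15] an operational meaning. The same argument yields the exact threshold for isotropic states in every dimension. The relations with entanglement measures sampled in [5,6] now have sharp upper boundaries for all three measures and exact ranges for two of them.

The following questions are not resolved here:

- A formula for the value of $G$ on every state with $D>0$.
- Closed forms for the explicit minima $\ell_C$ and $\ell_N$, and the least value of $M$ at fixed REE.
- A criterion for general higher-dimensional states with unrestricted outputs. Corollary 2 cannot provide one, because useful states with positive partial transpose exist [8].
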